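\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,titlesec}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\bb{Z}}
\newcommand{\cO}{\mc{O}}
\newcommand{\cR}{\mc{R}}
\newcommand{\AFT}{\mathbf{AFT}}
\newcommand{\TMF}{\mathrm{TMF}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Inv}{Inv}
\newcommand{\head}[1]{\par\vspace{0.1in}\noindent{\bf #1}}

\title{\sf\bfseries ANNULAR FIELD THEORIES AND\\ CONVERGENT TATE $K$-THEORY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Families of Cheung's $(2|1)$-dimensional annular field theories are classified
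up to concordance, with real or complex coefficients, and are assembled into
commutative ring spectra.
(i) Continuous families give Tate $K$-theory as an $E_\infty$ ring spectrum.
(ii) Smooth families give an $\Omega$-spectrum. It represents $K$-theory with
coefficients in the integral Laurent series that converge for $0<|q|<1$, and it
receives an $E_\infty$ map from TMF. The same holds for families with a
prescribed modulus of continuity if and only if the modulus is H\"older.
(iii) The convergence condition also affects Cheung's categories
$\mc{AFT}_n$. For odd $n$, their classifying spaces are not homotopy equivalent
to the spaces of Tate $K$-theory, so (i) and (ii) correct his theorem as well as
extend it.
\end{abstract}

\setcounter{section}{-1}
\titleformat{\section}[block]{\large\sffamily\filcenter\bfseries}{}{.5em}{}

\section{INTRODUCTION}

{\bf Background.}
Segal suggested that cocycles for elliptic cohomology should be families of
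two-dimensional field theories.~\cite{Seg}
Stolz and Teichner conjecture that concordance classes of local
$(2|1)$-dimensional Euclidean field theories compute the cohomology theory
TMF.~\cite{ST04,ST11}
One dimension lower, spaces of field theories are known to represent
$K$-theory.~\cite{ST04,HST,Che}
In dimension $(2|1)$, Cheung retained only the annuli. He organized the
resulting annular field theories of degree $n$ into a category $\mc{AFT}_n$,
and stated that $|\mc{AFT}_n|$ is the $n$-th space of the elliptic spectrum
$K_{\rm Tate}=KU((q))$.~\cite[\S2.2]{Che}

An annular field theory is a sequence of $(1|1)$-dimensional theories, one for
each momentum $k\in\Z$. A single axiom ties them together: every annulus acts
by a Hilbert--Schmidt operator. Without this axiom one is dealing with
sequences of Fredholm operators, which model Tate $K$-theory; Luecke has
developed such a model in twisted equivariant generality.~\cite{Lue}
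For field theories, Stolz--Teichner and Berwick-Evans have described index maps
to $KO^n(X)((q))$.~\cite{ST04,BE}
Berwick-Evans assumes the existence of energy cutoffs, and does not expect a
bijection on concordance classes in his framework. We know of no published
classification of families that takes the Hilbert--Schmidt axiom into account.

\head{Goal and results.}
Our goal is such a classification, for Cheung's field theories and with no
cutoff hypothesis. Let $K$ be $KO$ or $KU$, according to the coefficients.
Let $\cO\subset\Z((q))$ be the ring of series that converge for $0<|q|<1$;
rings of this kind were studied by Harbater.~\cite{Har}
A family has a regularity class $\cR$, which is either $C^r$,
$0\le r\le\infty$, or is given by a modulus of continuity. We call $\cR$
\emph{H\"older} if it implies H\"older continuity with some positive exponent.

\head{Theorem \ref{main}.}
{\it Let $X$ be a closed manifold with an action of a finite group $\Gamma$,
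and let $n\in\Z$. If $\cR$ is H\"older, the index is a bijection
\[
\{\text{equivariant families of degree $n$ over $X$}\}/\text{concordance}
\;\cong\;K^n_\Gamma(X)\otimes\cO .
\]
This fails for every class $\cR$ that is not H\"older. Continuous families,
with $\Gamma=1$, are classified by the series in $K^n(X)((q))$ whose
restriction to each point converges.}

\head{Theorem \ref{spectra}.}
{\it Under tensor product, the spaces of annular field theories form a
commutative symmetric ring spectrum $\AFT^\cR$. There is an equivalence of
$E_\infty$ ring spectra
\[
\AFT^{C^0}\simeq K((q)).
\]
The spectrum $\AFT^\cR$ is a positive $\Omega$-spectrum if and only if $\cR$
is H\"older. Its coefficient ring is then $\pi_*K\otimes\cO$, and for complex
coefficients it is an elliptic spectrum for the Tate curve over $\cO$.}

\head{Theorem \ref{tmf}.}
{\it The $q$-expansion map $\TMF\to KO((q))$ lifts, uniquely up to homotopy,
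to an $E_\infty$ map from $\TMF$ to the spectrum of smooth families of real
annular field theories.}

\head{Theorem \ref{categories}.}
{\it For even $n$ we have $\pi_0|\mc{AFT}_n|\cong\cO$, and for odd $n$ we have
$\pi_1|\mc{AFT}_n|\cong\cO$. The abelian groups $\cO$ and $\Z((q))$ are not
isomorphic. In particular, $|\mc{AFT}_n|\not\simeq(K_{\rm Tate})_n$ for odd
$n$.}

\vspace{0.1in}
The main difficulty is the injectivity of the index. A family with vanishing
index has to be contracted in all momenta at once, with subexponential bounds
on ranks and derivatives. We build these bounds into a $C^*$-algebra and show
that its $K$-theory is a cohomology theory. The telescoping argument used for
this is borrowed from quantitative $K$-theory.~\cite{OY,GWY}
Lipschitz control of $K$-theory classes is also studied in \cite{WXY}.
Our ring spectra follow Joachim's construction of $KO$, in the form given in
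\cite{DEKM}.~\cite{Joa}

We do not prove the Stolz--Teichner conjecture. Our families are parametrized
by $X$ and are not evaluated on nonconstant annuli in $X$. Moreover, our
spectra are $K$-algebras, so none of them is TMF.

In \S\ref{sec.def} we define families and their indices. In \S\ref{sec.trunc}
we remove the states of high energy, and in \S\ref{sec.alg} we compute the
$K$-theory of the algebra just mentioned. The classification is completed in
\S\ref{sec.proof}. The three sections of chapter 2 treat the other three
theorems. An estimate for the functional calculus is left to the appendix.

\titleformat{\section}[block]{\large\sffamily\filcenter\bfseries}
  {CHAPTER \thesection:}{.5em}{}
\titleformat{\subsection}[block]{\large\sffamily\bfseries}
  {\thesubsection.}{.5em}{}

\section{FAMILIES OF ANNULAR FIELD THEORIES AND $K$-THEORY}

The coefficient field $\bb{F}$ is $\bb{R}$ or $\bb{C}$, and $K$ is $KO$ or $KU$
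accordingly. `Graded' means $\Z/2$-graded, and tensor products obey the sign
rule. The generators of $Cl_{-n}$ square to $+1$ if $n>0$ and to $-1$ if $n<0$.
We fix a finite group $\Gamma$, and a separable graded Hilbert space $L$
containing each irreducible representation of $\Gamma$ infinitely often in
each parity.

\subsection{Families and Their Indices}\label{sec.def}

{\bf Tame sequences.}
A sequence $(m_k)_{k\in\Z}$ of numbers is \emph{tame} if $m_k=0$ for $k\ll0$
and $m_k=O(e^{\eta k})$ as $k\to\infty$ for every $\eta>0$. Termwise sums and
products of tame sequences are tame. The ring $\cO$ consists of the integral
series with tame coefficients.

Every integral Laurent series is congruent modulo $m$ to one with bounded
coefficients, and $mf\in\cO$ implies $f\in\cO$. Hence $\cO/m=(\Z/m)((q))$, and
$\Z((q))/\cO$ is a rational vector space. For a finitely generated abelian
group $A$, it follows that $A\otimes\cO$ embeds in $A((q))$. We call its
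elements the \emph{convergent} series.

\head{$K$-theory of graded algebras.}
Let $\mc{S}=C_0(\bb{R})$, graded by even and odd functions, and let $\bb{K}$
be the compact operators on $\bb{F}^{\infty|\infty}$. For a graded
$C^*$-algebra $B$, put $K(B)=\pi_0\Hom(\mc{S},B\otimes\bb{K})$, using graded
$*$-homomorphisms. We need the following standard
facts.~\cite{Tro,HG,Zei,DEKM}
\begin{itemize}
\item[-] $K(B)$ is an abelian group under direct sum.
\item[-] Multiplication by the Bott family $x\mapsto xe_1\in Cl_{-1}$,
$x\in\bb{R}$, is a weak equivalence
$\Hom(\mc{S},B\otimes\bb{K})\to
\Omega\Hom(\mc{S},B\otimes Cl_{-1}\otimes\bb{K})$.
\item[-] A pullback square of surjections gives a natural Mayer--Vietoris
sequence for the groups $K(B\otimes Cl_{-n})$, $n\in\Z$.
\item[-] If $Y$ is a compact $\Gamma$-space and $B=C(Y,\mc{K}(L))^\Gamma$,
where $\mc{K}$ denotes compact operators, these groups are $K^n_\Gamma(Y)$.
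\end{itemize}

\head{Annular field theories.}
Let $M=L\otimes Cl_{-n}$, a right Clifford module with grading operator
$\epsilon$. Its Clifford linear compact operators form the algebra
$\mc{K}(L)\otimes Cl_{-n}$. Let $\mc{H}=\bigoplus_{k\in\Z}\mc{H}_k$ with
$\mc{H}_k=M$, and let the momentum operator $N$ act on $\mc{H}_k$ by $k$.
A self-adjoint operator may be defined on a closed subspace only. It is then
regarded as $\infty$ on the complement, where its $C_0$-functions vanish.

\begin{defn}
An \emph{annular field theory of degree $n$} is an operator $G=\bigoplus G_k$,
where $G_k$ is an odd, self-adjoint, Clifford linear operator with compact
resolvent on a closed graded submodule of $\mc{H}_k$, such that
\[
U_t=e^{-t(N+2G^2)}\qquad\text{and}\qquad V_t=GU_t
\]
are Hilbert--Schmidt for every $t>0$.
\end{defn}

For $\bb{F}=\bb{C}$ this is Cheung's definition, expressed through
generators.~\cite[\S2.1]{Che}
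His generators are $N+G^2$ and $G$, and the super annulus $A_{x,y,\theta}$
acts by $e^{2\pi ixN}(U_{2\pi y}+\sqrt{2\pi i}\,\theta V_{2\pi y})$.

A \emph{regularity class} $\cR$ is either $C^r$, $0\le r\le\infty$, or
$\Lambda_\omega$. Here $\omega$ is a continuous, concave, strictly increasing
function on $[0,\infty)$ with $\omega(0)=0$. A map $a$ from a manifold to a
Banach space is of class $\Lambda_\omega$ if locally
$\|a(x)-a(x')\|\le C\omega(d(x,x'))$. The \emph{H\"older} classes are the $C^r$
with $r\ge1$, and the $\Lambda_\omega$ with $\omega(\delta)=O(\delta^\alpha)$
as $\delta\to0$ for some $\alpha>0$.

\begin{defn}
A \emph{family of class $\cR$} over a $\Gamma$-manifold $X$ is an equivariant
assignment $x\mapsto G(x)$ of annular field theories such that, for each
$t>0$, the maps $U_t$ and $V_t$ are of class $\cR$ for the Hilbert--Schmidt
norm. Two families are \emph{concordant} if they are the ends of a family of
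the same class over $[0,1]\times X$.
\end{defn}

A concordance can be reparametrized to be constant near its ends, so this is
an equivalence relation. The functions $e^{-\lambda^2}$ and
$\lambda e^{-\lambda^2}$ generate $\mc{S}$. Hence, for closed $X$, the map
$f\mapsto f(G_k)$ is a homomorphism from $\mc{S}$ to
$C(X,\mc{K}(L))^\Gamma\otimes Cl_{-n}$. It defines a concordance invariant
$\ind_kG\in K^n_\Gamma(X)$. The \emph{index} of the family is
\[
\ind G=\sum_k(\ind_kG)\,q^k .
\]

\begin{thm}\label{main}
Let $X$ be a closed $\Gamma$-manifold and $n\in\Z$.
\begin{itemize}
\item[(a)] If $\cR$ is H\"older, the index is a bijection from the concordance
classes of families of degree $n$ and class $\cR$ over $X$ to
$K^n_\Gamma(X)\otimes\cO$.
\item[(b)] If $\cR$ is not H\"older, $\Gamma=1$ and $n\in8\Z$, there is a
family of degree $n$ and class $\cR$ over $S^4$ whose index is not convergent.
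\item[(c)] If $\cR=C^0$ and $\Gamma=1$, the index is a bijection from
concordance classes to the series in $K^n(X)((q))$ whose restriction to each
point of $X$ is convergent.
\end{itemize}
\end{thm}

{\it Remark.}
Part (a) also covers theories gauged by a finite group. Let $\bb{F}=\bb{C}$.
On a circle with holonomy $g\in\Gamma$ of order $l$, one considers families
over $X^g$, equivariant for the centralizer of $g$, in which $N$ has
eigenvalues in $\frac1l\Z$ and $e^{2\pi iN}=g$. Subtracting $j/l$ from $N$ on
the $e^{2\pi ij/l}$-eigenspace of $g$ turns these into ordinary equivariant
families. Summing over conjugacy classes, their concordance classes are
therefore the convergent series in Ganter's orbifold Tate
$K$-theory.~\cite{Gan}

\subsection{Truncated Families}\label{sec.trunc}

In this section $X$ is a compact $\Gamma$-manifold, possibly with boundary,
and $\cR$ is arbitrary. If $\cR=C^s$, then $\|\cdot\|_r$ denotes the $C^r$
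norm, for any finite $r\le s$. If $\cR=\Lambda_\omega$, then $r=1$, and
$\|a\|_1$ is the sum of $\sup\|a\|$ and the best constant $C$ in the
definition of the class. These norms are formed with the operator norm. We
write $\|\cdot\|_{r,2}$ when the Hilbert--Schmidt norm is used instead, so that
$\|ab\|_{r,2}\le C\|a\|_{r,2}\|b\|_r$.

A sequence $(a_k)$ of maps of class $\cR$ into the Hilbert--Schmidt operators
is \emph{tame} if $(\|a_k\|_{r,2})$ is tame for each $r$. In that case
$\bigoplus_ke^{-tk}a_k$ is of class $\cR$ for each $t>0$.

\begin{lemma}\label{calculus}
The following hold for the operator norm, with constants $C$ and $\eta$ that
do not depend on $T$ or $P$.
\begin{itemize}
\item[(a)] Let $T$ be a map of class $\cR$ from $X$ to the self-adjoint
operators of norm at most $2$, and let $F\in C^\infty(\bb{R})$. Then $F(T)$ is
of class $\cR$, and $\|F(T)\|_r\le C(1+\|T\|_r)^r$.
\item[(b)] Let $a(\sigma,\mu)$ be smooth on $[0,1]\times[0,\infty)$, and
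suppose that for some $c>0$ it and all its derivatives are $O(e^{-c\mu})$.
Let $P(x)\ge0$ be self-adjoint operators such that $e^{-tP}$ is of class $\cR$
for all $t>0$. Then $a(\sigma,P(x))$ is of class $\cR$ on $[0,1]\times X$, and
$\|a(\sigma,P)\|_r\le C(1+\|e^{-\eta P}\|_r)^r$ for some $\eta>0$.
\end{itemize}
\end{lemma}

\begin{proof}
See the appendix.
\end{proof}

\head{Involutions.}
We use the Cayley transform to pass to Karoubi's description of $K$-theory by
gradings.~\cite{Kar}
Let $B$ be a graded $C^*$-algebra of operators on a Hilbert space with grading
operator $\epsilon$. Put $B^\natural=\epsilon B^{\rm even}\oplus B^{\rm odd}$,
and let $\Inv(B)$ be the space of self-adjoint involutions in
$\epsilon+B^\natural$. An element $\epsilon c+d$, with $c$ even and $d$ odd,
is a self-adjoint involution exactly when $c$ and $d$ are self-adjoint,
commute, and satisfy $c^2+d^2=1$. Thus the formulas
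\[
s=\epsilon c+d,\qquad c=1-\frac{2}{1+G^2},\qquad d=\frac{2G}{1+G^2}
\]
define a homeomorphism $\Hom(\mc{S},B)\cong\Inv(B)$.

The space $\bb{F}\epsilon+B^\natural$ is closed under triple products, and so
under odd polynomials. Hence $\sgn y\in\Inv(B)$ for each invertible
self-adjoint $y\in\epsilon+B^\natural$. In particular, two involutions at
distance less than $2$ are joined by a path, obtained by applying $\sgn$ to
the segment between them.

\begin{defn}
A family is \emph{truncated} if the involutions $s_k$ of the operators $G_k$
make $(s_k-\epsilon)$ a tame sequence.
\end{defn}

\begin{lemma}\label{involutions}
Let $B=\mc{K}(L)\otimes Cl_{-n}$.
\begin{itemize}
\item[(a)] Equivariant maps $s_k:X\to\Inv(B)$ with $(s_k-\epsilon)$ tame define
a truncated family.
\item[(b)] Let $y_k:X\to\epsilon+B^\natural$ be self-adjoint, with
$(y_k-\epsilon)$ tame. If each $y_k(x)$ is within $1/2$ of a self-adjoint
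involution, then $(\sgn y_k-\epsilon)$ is tame.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $F(z)=(1-z)^{-1}\exp\big({-2t}\frac{1+z}{1-z}\big)$ for $z<1$, and
$F(z)=0$ for $z\ge1$. This is a smooth function, and
\[
e^{-2tG_k^2}=(1-c_k)F(c_k),\qquad G_ke^{-2tG_k^2}=d_kF(c_k).
\]
Both sequences are tame by lemma \ref{calculus}(a).

(b) Choose a smooth $F$ equal to $-\sgn z/(1+|z|)$ for $|z|\ge1/2$, and write
$y_k=\epsilon+h_k$. Then
$\sgn y_k-\epsilon=h_k+(\epsilon h_k+h_k\epsilon+h_k^2)F(y_k)$, and the same
lemma applies.
\end{proof}

\begin{prop}\label{truncate}
Every family over $X$ is concordant to a truncated one.
\end{prop}

\begin{proof}
\emph{Step 1: removing very negative momenta.}
Write $H=N+2G^2$. Since $U_1$ is continuous in the Hilbert--Schmidt norm and
$X$ is compact, there is $k_0\ge1$ such that $U_1$ has norm at most $e^{-1}$
on $\bigoplus_{k\le-k_0}\mc{H}_k$ for all $x$. On this subspace $H\ge1$ and
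$N\le-1$. There we replace $G$ by $\sigma^{-1/2}G$ for $0<\sigma\le1$, and by
$\infty$ for $\sigma=0$. For any $m\ge1$ the new operators are
\begin{align*}
U_t^\sigma&=\big(N^me^{-tH/\sigma}\big)\big(N^{-m}e^{t(1/\sigma-1)N}\big),\\
V_t^\sigma&=\big(GN^me^{-tH/\sigma}\big)
  \big(\sigma^{-1/2}N^{-m}e^{t(1/\sigma-1)N}\big).
\end{align*}
The second factors do not depend on $x$. Their $\sigma$-derivatives of order
at most $m$ are bounded in norm and tend to $0$ as $\sigma\to0$. So they are
$C^{m-1}$ on $[0,1]$.

Since $N=H-2G^2$, the first factors are linear combinations of the operators
\[
G^iH^je^{-tH/\sigma}=U_\eta V_\eta^i\cdot H^je^{-(t/\sigma-t/2)H},
\qquad \eta=\frac{t}{2(i+1)} .
\]
Apply lemma \ref{calculus}(b) to $P=H$ and to the function
$\mu^je^{-(t/\sigma-t/2)\mu}$, cut off near $\mu=0$. It shows that these
operators are of class $\cR$ on $[0,1]\times X$ for the Hilbert--Schmidt norm.
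As $m$ is arbitrary, we have a concordance. From now on we assume that
$G_k=\infty$ for $k\le-k_0$.

\emph{Step 2: estimates.}
Fix $t>0$ and an integer $m\ge1$, and put $\eta=t/2m$. The operators
$T_k=e^{-2\eta G_k^2}$ and $G_kT_k$ are $e^{\eta k}$ times the $k$-th blocks of
$U_\eta$ and $V_\eta$. Their norms $\|\cdot\|_{r,2}$ are therefore
$O(e^{\eta k})$. Multiplying by $T_k^{m-1}$ and using lemma \ref{calculus}(a)
gives
\[
\|e^{-tG_k^2}\|_{r,2}+\|G_ke^{-tG_k^2}\|_{r,2}=O(e^{(r+1)\eta k}).
\]
Since $m$ is arbitrary, both sequences are tame. Now let $a$ be as in lemma
\ref{calculus}(b), and factor it as $e^{-c\mu/2}\cdot(e^{c\mu/2}a)$. We find
that
\begin{equation}\label{tame.functions}
\big(a(\sigma,G_k^2)\big)\ \text{ and }\ \big(G_k\,a(\sigma,G_k^2)\big)
\ \text{ are tame over }[0,1]\times X .
\end{equation}

\emph{Step 3: removing high energies.}
For $\sigma\mu<1$, put $v=(1-\sigma\mu)^{-1}$ and $w=w(\sigma,\mu)=e^{v-1}$.
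Let $G^\sigma=G\,w(\sigma,G^2)$ where $\sigma G^2<1$, and $G^\sigma=\infty$
elsewhere. Then $G^0=G$.

Put $\nu=\mu w^2$. We have $\mu\le\nu$ and $v\le w\le e+2\nu$, as one sees by
treating $\mu\le1/2$ and $\mu\ge1/2$ separately. Every derivative of
$e^{-2t\nu}$ or $we^{-2t\nu}$ is $e^{-2t\nu}$ times a polynomial in
$\sigma,\mu,v,w$, and is thus $O(e^{-t\nu})$. So these two functions, extended
by zero to $\sigma\mu\ge1$, satisfy the hypothesis of lemma \ref{calculus}(b).
By (\ref{tame.functions}), $G^\sigma$ is a concordance.

Finally, let $\chi(\mu)=1/w(1,\mu)$, extended by zero. The involution of
$G^1_k$ is $\epsilon+\epsilon a(G_k^2)+G_kb(G_k^2)$, where
$a=-2\chi^2/(\mu+\chi^2)$ and $b=2\chi/(\mu+\chi^2)$. These functions are
smooth and compactly supported on $[0,\infty)$. By (\ref{tame.functions}),
$G^1$ is truncated.
\end{proof}

\subsection{Algebras $D_n(Y)$}\label{sec.alg}

Let $Y$ be a compact metric space with an isometric $\Gamma$-action.
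A \emph{tame subspace} $W$ is a sequence of graded, invariant, finite
dimensional subspaces $W_k\subset L$ with $(\dim W_k)$ tame.

\begin{defn}
$D^\circ_n(Y)$ is the algebra of uniformly bounded sequences of equivariant
Lipschitz maps $a_k:Y\to\End(W_k)\otimes Cl_{-n}$, where $W$ is some tame
subspace and the Lipschitz constants form a tame sequence. Its completion in
the norm $\sup_{k,y}\|a_k(y)\|$ is the graded $C^*$-algebra
$D_n(Y)=D_0(Y)\otimes Cl_{-n}$. We put $h^n(Y)=K(D_n(Y))$.
\end{defn}

These are contravariant functors for equivariant Lipschitz maps. Evaluation at
each $k$ defines $\ind:h^n(Y)\to\prod_kK^n_\Gamma(Y)$.

\begin{lemma}\label{stable}
We have $h^n(Y)=\pi_0\Inv(D_n(Y))$. Each class has a representative $s$ with
$s-\epsilon\in D_n^\circ(Y)^\natural$. The class of an involution supported on
a tame subspace does not depend on how that subspace is embedded in $L$.
\end{lemma}

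\begin{proof}
By approximating and applying $\sgn$, we can move an involution for $D_n(Y)$
slightly so that it has tame Lipschitz constants and equals $\epsilon$ outside
a tame subspace $W$. The same is true for $D_n(Y)\otimes\bb{K}$, with
$W\otimes\bb{F}^{m|m}$ in place of $W$. It is also true for paths, keeping
fixed any end points that already have this form.

Two even, equivariant, isometric embeddings of $W_k$ in $L$ can each be
rotated by a quarter turn onto a third embedding orthogonal to both. The
rotations take place in a tame subspace, at a speed independent of $k$. They
therefore give norm continuous paths of involutions, which proves the last
claim. In the same way $W\otimes\bb{F}^{m|m}$ can be rotated into
$L\otimes\bb{F}^{1|0}$ while $W\otimes\bb{F}^{1|0}$ stays fixed. Hence the
corner inclusion $D_n(Y)\to D_n(Y)\otimes\bb{K}$ is bijective on $\pi_0\Inv$.
\end{proof}

\begin{lemma}\label{homotopy}
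The two restriction maps $h^n([0,1]\times Y)\to h^n(Y)$ are equal.
\end{lemma}

\begin{proof}
Take a representative $s$ as in lemma \ref{stable}, supported on $W$. Choose a
tame sequence of integers $m_k$ that bound the Lipschitz constants, with
$m_k\ge1$ whenever $W_k\ne0$. Let $s_k^j=s_k(j/m_k,\cdot)$. The subspaces
$W_k^{\oplus m_k}$ again have tame dimensions, and on them the involutions
\[
s_k^0\oplus s_k^1\oplus\cdots\oplus s_k^{m_k-1}
\qquad\text{and}\qquad
s_k^1\oplus s_k^2\oplus\cdots\oplus s_k^{m_k}
\]
are at distance at most $1$. So they define the same class in $h^n(Y)$.
Cancelling the class of $(s_k^1\oplus\cdots\oplus s_k^{m_k-1})_k$ in this group
gives $[s(0,\cdot)]=[s(1,\cdot)]$.
\end{proof}

\begin{lemma}\label{MV}
Let $Y=Y_1\cup Y_2$, where $Y_1$ and $Y_2$ are closed invariant subsets with
intersection $Z\neq\emptyset$. Suppose that $d(y,Z)\le C\,d(y,Y_1)$ for
$y\in Y_2$. Then $D_n(Y)$ is the pullback of the surjections
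$D_n(Y_i)\to D_n(Z)$. Consequently $h^*$ has a Mayer--Vietoris sequence for
this cover.
\end{lemma}

\begin{proof}
An element of $D_n^\circ$ over a closed invariant subset extends to an element
of $D^\circ_n(Y)$ with the same norm. Indeed, extend each real matrix
coefficient with its own Lipschitz constant, retract radially onto the
appropriate ball in the operator norm, and average over $\Gamma$. The Lipschitz
constants grow by a factor polynomial in $\dim W_k$. Since $*$-homomorphisms
have closed range, all restriction maps are surjective.

The map from $D_n(Y)$ to the pullback is injective, and it remains to show
that its range is dense. Given a pair $(a^1,a^2)$, subtract an extension of
$a^1$, so that $a^1=0$ and $a^2|_Z=0$. Choose $b\in D_n^\circ(Y_2)$ within
$\eta$ of $a^2$, and extend $b|_Z$ to $b'\in D_n^\circ(Y_2)$ of norm at most
$\eta$. Then $b-b'$ vanishes on $Z$ and is within $2\eta$ of $a^2$. By the
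hypothesis on distances, its extension by zero lies in $D_n^\circ(Y)$.
\end{proof}

Let $\cO_+\subset\cO$ be the monoid of series with nonnegative coefficients.
For $a\in\cO_+$, choose even equivariant isometries $L^{\oplus a_k}\to L$.
Then $f\mapsto(f^{\oplus a_k})_k$ is a $*$-homomorphism
$C(Y,\mc{K}(L))^\Gamma\to D_0(Y)$, because Lipschitz maps supported on a finite
dimensional subspace are dense in the source. It is natural in $Y$. By lemma
\ref{stable}, the induced map on $K$-theory is additive in $a$. We obtain maps
\[
\Phi:K^n_\Gamma(Y)\otimes\cO\to h^n(Y)
\]
that commute with the Mayer--Vietoris sequences, and $\ind\circ\,\Phi$ is the
obvious map.

\begin{prop}\label{compute}
If $Y$ is a finite simplicial $\Gamma$-complex or a closed $\Gamma$-manifold,
then $\Phi$ is an isomorphism. Hence $\ind$ maps $h^n(Y)$ bijectively onto the
convergent series.
\end{prop}

\begin{proof}
A closed $\Gamma$-manifold has a smooth, and hence bi-Lipschitz, equivariant
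triangulation.~\cite{Ill}
So let $Y$ be a complex. We use induction on $\dim Y$.

Suppose $Y$ is finite. Then $\Phi$ is injective because $\ind\circ\,\Phi$ is.
Represent a given class by operators $G_k$ on a tame subspace. Move each nonzero
eigenvalue $\tan(\theta/2)$ to $\infty$, by moving $\theta$ linearly to
$\pi\sgn\theta$. This is a norm continuous path, uniformly in $k$. At its end
$G_k=0$ on an equivariant bundle $E_k$ of graded Clifford modules over $Y$,
and $G_k=\infty$ elsewhere. There are finitely many irreducible such bundles
$E^i$, and their multiplicities $a^i_k$ in $E_k$ are tame. After a rotation as
in lemma \ref{stable}, the class is $\Phi(\sum_i[E^i]\otimes a^i)$.

Now let $\dim Y>0$. Let $Y_2$ consist of a concentric simplex of half the size
inside each top dimensional simplex, and let $Y_1$ be the closure of its
complement. There are equivariant Lipschitz deformation retractions of $Y_1$
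onto the skeleton of codimension one, and of $Y_2$ onto a finite set. Also
$Y_1\cap Y_2$ is a complex of lower dimension. By lemma \ref{homotopy} and
induction, $\Phi$ is an isomorphism for these three spaces in all degrees.
Since $\cO$ is flat over $\Z$, lemma \ref{MV} and the five lemma finish the
proof.
\end{proof}

\subsection{Proof of the Classification}\label{sec.proof}

{\bf H\"older families.}
The H\"older hypothesis is used only in the next lemma.

\begin{lemma}\label{approx}
Let $X$ be closed and $\cR$ H\"older. Let $(a_k)$ be a tame sequence of
equivariant maps from $X$ to $\mc{K}(L)\otimes Cl_{-n}$, uniformly bounded in
the operator norm. Then $(a_k)$ is a uniform limit of elements of
$D_n^\circ(X)$ that are tame for the class $C^\infty$. In particular
$(a_k)\in D_n(X)$, and such smooth elements are dense in $D_n(X)$.
\end{lemma}

\begin{proof}
Fix $\eta>0$, and ignore the $k$ with $a_k=0$. The H\"older constants of the
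$a_k$ are tame. So there are $\delta_k\in(0,1]$, with $(1/\delta_k)$ tame,
such that $\|a_k(x)-a_k(x')\|\le\eta$ whenever $d(x,x')\le\delta_k$. Choose a
$\delta_k$-net in $X$ with $O(\delta_k^{-\dim X})$ points. The number of
singular values of $a_k(x)$ that exceed $\eta$ is at most $\eta^{-2}$ times
the square of its Hilbert--Schmidt norm. Hence there is a tame subspace $W$
such that $W_k\otimes Cl_{-n}$ contains the corresponding left and right
singular vectors, at all points of the net.

If $p_k$ is the projection onto this submodule, then
$\|a_k-p_ka_kp_k\|\le4\eta$ on all of $X$. Smooth $p_ka_kp_k$ by an invariant
mollifier of radius at most $\delta_k$. This changes it by at most $\eta$, and
the $r$-th derivatives of the result are $O(\delta_k^{-r})$ in the operator
norm. The ranks are tame, so the Hilbert--Schmidt norms of the derivatives are
tame too. For the last claim, apply this to elements of $D_n^\circ(X)$, which
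are tame for the Lipschitz class.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}(a)]
By proposition \ref{truncate}, we need only consider truncated families.
By lemma \ref{approx}, such a family is a point of $\Inv(D_n(X))$. Its index
is therefore convergent, by proposition \ref{compute}.

Conversely, each convergent series is the index of some $s\in\Inv(D_n(X))$.
Choose a self-adjoint $y\in\epsilon+D_n(X)^\natural$ within $1/4$ of $s$, with
$y-\epsilon$ smooth and tame. By lemma \ref{involutions}, $\sgn y$ is a smooth
family, and it has the same index as $s$.

Now suppose that two truncated families have the same index. By lemma
\ref{stable} and proposition \ref{compute}, a path in $\Inv(D_n(X))$ joins
them. Choose finitely many points along the path, including its ends, with
consecutive distances at most $1/4$. Replace each interior point by an element
$y$ as above. Each segment of the resulting polygon stays within $1/2$ of an
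involution, and after subtracting $\epsilon$ it is a tame sequence over
$[0,1]\times X$. By lemma \ref{involutions}, applying $\sgn$ to the segments
gives a chain of concordances between the two families.
\end{proof}

\head{Families of lower regularity.}
Below the H\"older range, a family can oscillate exponentially fast at a
subexponential cost.

\begin{proof}[Proof of theorem \ref{main}(b)]
It suffices to treat $\cR=\Lambda_\omega$, since such families are continuous.
As $\omega$ is not H\"older, there are $\delta_i\to0$ with
$\omega(\delta_i)\ge\delta_i^{1/i}$. We may assume that the integers
$k_i=\lceil\log(1/\delta_i)\rceil$ are positive and strictly increasing.

Choose a smooth family $p$ of even, Clifford linear, finite rank projections
over $S^4$ whose reduced class generates $\widetilde K^n(S^4)\cong\Z$.
Put $m_i=\lceil1/\delta_i\rceil$. The map
$f_i(\rho e^{\sqrt{-1}\theta},u)=(\rho e^{\sqrt{-1}m_i\theta},u)$ of
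$S^4\subset\bb{C}\times\bb{R}^3$ has degree $m_i$ and is $m_i$-Lipschitz.
For points $x,x'$ at distance $\delta$, concavity of $\omega$ gives
\[
\|pf_i(x)-pf_i(x')\|\le C\min(1,\delta/\delta_i)
\le C\frac{\omega(\delta)}{\omega(\delta_i)}\le Ce^{k_i/i}\omega(\delta).
\]
Let $G_{k_i}=0$ on the image of $pf_i$, and let $G=\infty$ elsewhere. By the
estimate, this is a truncated family of class $\Lambda_\omega$. The reduced
coefficient of $q^{k_i}$ in its index is $m_i\ge e^{k_i-1}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}(c)]
The index is a Laurent series by proposition \ref{truncate}. Its restrictions
to points are convergent by part (a). Assume that $X$ is connected, of
dimension $d$. Exhaust $L$ by subspaces $L_m=\bb{F}^{m|m}$, and put
$I_m=\Inv(\End(L_m)\otimes Cl_{-n})$. Approximation shows that
$I_\infty=\bigcup I_m$ represents $K^n$ on compact spaces.

\emph{A stable range.}
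The composites of $\epsilon$ with the Clifford generators define another
Clifford action on $L_m\otimes Cl_{-n}$, and $I_m$ is the space of all
gradings of this module. The isometry group of the ungraded module acts on
$I_m$ with open orbits. The orbits correspond to isomorphism classes of graded
modules, so distinct orbits remain distinct as $m$ increases. The group and
its stabilizers are products of groups $O(l)$, $U(l)$ and $Sp(l)$, where the
$l$ are the multiplicities of the irreducible modules. Increasing $m$ by one
adds a free module of rank $1|1$, and so increases every multiplicity.
The inclusion of each such group in its stable version is $(l-1)$-connected.
Therefore an orbit in $I_{m+d+2}$ that meets $I_m$ maps to the corresponding
orbit in $I_\infty$ by a $(d+1)$-connected map.

\emph{Surjectivity.}
Let $\sum a_kq^k$ restrict to a convergent series at a point. The restriction
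of $a_k$ is represented by a point of $I_{m_k}$, with $(m_k)$ tame. By the
stable range, $a_k$ is represented by a map $X\to I_{m_k+d+2}$. For $k\ll0$ we
take the constant map $\epsilon$. These maps form a truncated continuous
family.

\emph{Injectivity.}
By the stable range, it is enough to show that a truncated family $s$ is
concordant to one given by maps $X\to I_{m_k}$ with $(m_k)$ tame. Put
$h_k=s_k-\epsilon$. Counting singular values as in lemma \ref{approx} gives a
tame sequence $(l_k)$ with the following property. Each point of $X$ has a
neighborhood, depending on $k$, on which $\|(1-p)h_k\|\le1/4$, where $p$ is
the projection onto some fixed subspace of $L$ isomorphic to $L_{l_k}$.

Refine this cover to one consisting of $d+1$ collections of pairwise disjoint
open sets, with unions $X_0,\dots,X_d$. Let $\rho_0,\dots,\rho_d$ be a
subordinate partition of unity. On $X_j$, choose a locally constant even
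unitary $u_j$ that carries the chosen subspaces onto $L_{l_k}$. Then
\[
v_k=(\sqrt{\rho_0}\,u_0,\dots,\sqrt{\rho_d}\,u_d):L\to L^{\oplus(d+1)}\cong L
\]
is a continuous family of even isometries. The operator $v_kh_kv_k^*$ is
within $1/2$ of its compression to $L_{l_k}^{\oplus(d+1)}\cong L_{(d+1)l_k}$.

The space of even isometries of $L$ is contractible in the strong
topology.~\cite{DD}
Conjugating $h_k$ by a strongly continuous homotopy from the identity to $v_k$
preserves its Hilbert--Schmidt norm, and is continuous in that norm. So $s$ is
concordant to $(\epsilon+v_kh_kv_k^*)$. Finally, join $v_kh_kv_k^*$ to its
compression by a segment and apply $\sgn$. By lemma \ref{involutions}, this is
a concordance to a family of maps $X\to I_{(d+1)l_k}$.
\end{proof}

\section{SPECTRA OF FIELD THEORIES AND THE TATE CURVE}

In this chapter $\Gamma=1$.

\subsection{Spectra $\AFT^\cR$}

Let $\bb{L}=\bigoplus_{k\in\Z}L$, where the $k$-th summand has momentum $k$.
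For $n\ge1$, the space $\bb{L}^{\otimes n}$ with its total momentum is
isomorphic to $\bb{L}$. So we may use $(\bb{L}\otimes Cl_{-1})^{\otimes n}$ as
the state space in degree $n$.

\begin{defn}
$\AFT^\cR_n$ is the simplicial set whose $p$-simplices are the families of
class $\cR$, on this state space, over the affine simplex
$\{x\in\bb{R}^{p+1}:\sum x_i=1\}$. Its base point is the theory $G=\infty$.
For $n=0$ the state space is $\bb{F}$, and $\AFT^\cR_0=S^0$.
\end{defn}

Families form a sheaf on smooth manifolds. For any sheaf of sets, concordance
classes of sections over $X$ correspond naturally to homotopy classes of maps
from $X$ to the simplicial set formed in this way.~\cite[Proposition 2.17]{MW}
Thus $[X,\AFT_n^\cR]$ is the set of concordance classes of families, for every
manifold $X$.

The tensor product of two theories has generator $G\otimes1+1\otimes G'$.
Its operators are $U_t\otimes U_t'$ and $V_t\otimes U_t'+U_t\otimes V_t'$, so
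it preserves the class $\cR$. The symmetric group permutes the factors of the
state space, and the products
$\AFT^\cR_n\wedge\AFT^\cR_m\to\AFT^\cR_{n+m}$ are associative and commutative
with respect to these actions. Fix an even unit vector $v_0\in\bb{L}$ of
momentum $0$. The Bott family
\[
\beta(x)=\tan\big(\pi(x-\tfrac12)\big)\,e_1
\quad\text{on }v_0\otimes Cl_{-1},\qquad 0<x<1,
\]
extended by $\infty$, is a smooth family over $\bb{R}$. It defines a map
$S^1\to\AFT^\cR_1$. As in \cite{Joa,DEKM}, these data make $\AFT^\cR$ a
commutative symmetric ring spectrum.

We write $K[q]=K\wedge\bb{N}_+$. The $E_\infty$ ring $K[[q]]$ is its $q$-adic
completion, and $K((q))=K[[q]][q^{-1}]$. A \emph{positive $\Omega$-spectrum}
is one whose adjoint structure maps are equivalences in levels $n\ge1$.

\begin{thm}\label{spectra}
\begin{itemize}
\item[(a)] $\AFT^{C^0}\simeq K((q))$ as $E_\infty$ ring spectra.
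\item[(b)] $\AFT^\cR$ is a positive $\Omega$-spectrum if and only if $\cR$ is
H\"older. In that case the inclusion $\AFT^\cR\to\AFT^{C^0}$ identifies
$\pi_*\AFT^\cR$ with the subring $\pi_*K\otimes\cO$ of $\pi_*K((q))$.
\item[(c)] If $\cR$ is H\"older and $\bb{F}=\bb{C}$, then $\AFT^\cR$ is an
elliptic spectrum whose curve is the Tate curve over $\cO$.
\end{itemize}
\end{thm}

\begin{proof}
Write $F=\AFT^\cR$.

\emph{Homotopy groups.}
Let $J^k_n$ be the singular complex of the space of homomorphisms from $\mc{S}$
to the Clifford linear compact operators on the momentum $k$ part of the state
space. By Bott periodicity, multiplication by $\beta$ makes $J^k$ a positive
$\Omega$-spectrum representing $K$. Taking blocks gives a map of spectra
$F\to\prod_kJ^k$, which induces the index.

Let $\cR$ be H\"older or $C^0$, let $n,m\ge1$, and let $z$ be a vertex of
$F_n$. We claim that the map
\[
\pi_m(F_n,z)\to\prod_k\pi_m(J^k_n,z_k)=\prod_k\widetilde K^n(S^m)
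\]
is injective, with image $\widetilde K^n(S^m)\otimes\cO$ in the H\"older case
and $\widetilde K^n(S^m)((q))$ in the continuous case. This follows from
theorem \ref{main}. A class in the kernel has the index of the constant
family, so it is freely null-homotopic and hence trivial. The image lies in
the stated group. Conversely, a series in that group, added to $\ind z$, is the
index of a map $S^m\to F_n$. Its value at the base point has the same index as
$z$, so the map is homotopic to one based at $z$.

If $\cR$ is H\"older, we also have $\pi_0F_n=K^n(\mathrm{pt})\otimes\cO$.
The Bott isomorphisms preserve convergence, so $F_n\to\Omega F_{n+1}$ is a weak
equivalence, and the index identifies $\pi_*F$ with $\pi_*K\otimes\cO$.
If $\cR=C^0$, the claim shows that $\Omega F$ is a positive $\Omega$-spectrum.
So the stable homotopy groups of $F$ can be computed levelwise, and the index
identifies them with $\pi_*K((q))$. If $\cR$ is not H\"older, theorem
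\ref{main}(b) gives a class in $\pi_4F_8$ with divergent index, after we add a
constant family so that the value at the base point has index zero. (That value
is then smoothly concordant to $\infty$.) Every class in $\pi_0F_4$ has
convergent index, so $F_4\to\Omega^4F_8$ is not an equivalence.

\emph{Multiplicative structure.}
Let $\cR=C^0$. Let $F^0\subset F^+\subset F$ be the ring spectra obtained by
replacing $\bb{L}$ with its part of momentum zero and its part $\bb{L}^+$ of
nonnegative momentum. Discarding blocks takes families to families, so theorem
\ref{main} and the argument above apply to these as well. Thus
$\pi_*F^0=\pi_*K$ and $\pi_*F^+=\pi_*K[[q]]$. The spaces
$\Hom(\mc{S},(\mc{K}(L)\otimes Cl_{-1})^{\otimes n})$ form the commutative
symmetric ring spectrum for $K$ constructed in \cite{DEKM}, and $F^0$ maps to
it by an equivalence of commutative ring spectra. The choice of model does not
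matter, as the $E_\infty$ structures on $KO$ and $KU$ are unique.~\cite{BR}

Next we realize $q$. Let $Q_n$ be the smooth singular complex of the disjoint
union, over $k\ge0$, of the spheres of even unit vectors of momentum $k$ in
$(\bb{L}^+)^{\otimes n}$, and let $Q_0$ be a point. Tensor product of vectors,
with unit $v_0$, makes the spaces $R_n=(Q_n)_+\wedge S^n$ a commutative
symmetric ring spectrum. The spheres are contractible, so recording the
momentum is a level equivalence $R\to\Sigma^\infty\bb{N}_+$. Placing
$\beta(x_1)\otimes\cdots\otimes\beta(x_n)$ on $v\otimes Cl_{-1}^{\otimes n}$
defines a ring map $R\to F^+$. Together with $F^0\to F^+$ it gives an
$E_\infty$ map $K[q]\to F^+$.

Under the index, this map is the inclusion $\pi_*K[q]\subset\pi_*K[[q]]$, and
$q$ acts by shifting momenta. So $F^+$ is $q$-complete and the map is an
equivalence modulo $q$. Hence $F^+\simeq K[[q]]$. The map $F^+\to F$ inverts
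$q$ on homotopy groups, so $F\simeq K((q))$. On homotopy groups this
equivalence agrees with the index, since it does so on $F^+$ modulo every power
of $q$. This proves (a) and completes (b).

\emph{The elliptic curve.}
An elliptic spectrum is an even periodic ring spectrum, together with an
elliptic curve over $\pi_0$ and an isomorphism between their formal
groups.~\cite{AHS}
In case (c), $F$ is even periodic with $\pi_0F=\cO$. It is an algebra over its
momentum zero part, which is $KU$, so its formal group is
$\widehat{\bb{G}}_m$.

The coefficients of the Tate curve $y^2+xy=x^3+a_4(q)x+a_6(q)$ lie in $\cO$,
and its discriminant $\Delta=q\prod_j(1-q^j)^{24}$ is a unit of $\cO$.
Tate's functions $x(u,q)$ and $y(u,q)$ have Laurent expansions in $u-1$ with
leading terms $(u-1)^{-2}$ and $-(u-1)^{-3}$. The coefficients of these
expansions lie in $\Z[[q]]$ and are holomorphic for
$|q|<1$.~\cite[Chapter V]{Sil}
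Hence the series $-x/y=(u-1)+\cdots$, which identifies $\widehat{\bb{G}}_m$
with the formal group of the curve, is defined and invertible over $\cO$.
\end{proof}

\subsection{The Map from TMF}

Hill and Lawson construct an $E_\infty$ map $\mathrm{tmf}\to KO[[q]]$ that
induces the $q$-expansion of modular forms.~\cite[Theorem A.8]{HL}
Inverting $\Delta^{24}$ gives an $E_\infty$ map $\TMF\to KO((q))$.

\begin{thm}\label{tmf}
Let $\bb{F}=\bb{R}$. The space of $E_\infty$ lifts of $\TMF\to KO((q))$ along
$\AFT^{C^\infty}\to KO((q))$ is nonempty and connected.
\end{thm}

\begin{proof}
Write $F=\AFT^{C^\infty}$, and let $\Psi$ be the fiber of $F\to KO((q))$.
Recall that $\cO/2=(\Z/2)((q))$. By theorem \ref{spectra}, $\pi_j\Psi$ is
$\Z((q))/\cO$ for $j\equiv3\pmod4$, and is zero otherwise. So $\Psi$ is
rational, and $F$ is the homotopy pullback of $E_\infty$ rings
\[
KO((q))\longrightarrow KO((q))_{\bb{Q}}\longleftarrow F_{\bb{Q}} .
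\]
It therefore suffices to lift $\TMF_{\bb{Q}}\to KO((q))_{\bb{Q}}$ to
$F_{\bb{Q}}$.

The ring $\TMF_{\bb{Q}}$ is obtained by inverting $\Delta$ in the free rational
$E_\infty$ ring on classes $c_4$ and $c_6$, of degrees $8$ and $12$. The
$q$-expansions of $c_4$ and $c_6$ converge, so both classes lift. The image of
$\Delta$ is then a unit of $\pi_*F_{\bb{Q}}$. Hence the space of lifts is
nonempty, and is equivalent to
$\Omega^{\infty+8}\Psi\times\Omega^{\infty+12}\Psi$. It is connected because
$\pi_8\Psi=\pi_{12}\Psi=0$.
\end{proof}

{\it Remark.}
So for $n\ge1$ each class in $\TMF^n(X)$ determines a smooth family of annular
field theories over $X$, up to concordance. Cup products go to tensor products.

\subsection{Categories $\mc{AFT}_n$}

We now compare with \cite[\S2.2]{Che}, and take $\bb{F}=\bb{C}$. The categories
there have discrete sets of objects and topologized sets of morphisms. We use
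the homotopy invariant (fat) geometric realization.

Cheung's category $\mc{V}_n$ has as objects the finite dimensional graded
submodules of $M$. A morphism $E\to E'$ consists of an embedding $f$ of graded
modules and an ungraded submodule $A$, with an orthogonal decomposition
$E'=f(E)\oplus A\oplus\epsilon A$. He compares $\mc{AFT}_n$ with the category
of sequences $(E_k)$ in $\mc{V}_n$ that vanish for $k\ll0$. In one direction, a
theory goes to its kernels $(\ker G_k)$. In the other, a sequence goes to the
theory with $G_k=0$ on $E_k$ and $G_k=\infty$ elsewhere. One composite is the
identity, and the other has a natural transformation to the identity.

However, the second construction has
$\operatorname{tr}U_t^2=\sum_ke^{-2tk}\dim E_k$. It gives a field theory only
if $(\dim E_k)$ is tame. For the same reason, the kernels of any theory have
tame dimensions. So the argument proves that
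\[
|\mc{AFT}_n|\simeq|\mc{W}_n|,
\]
where $\mc{W}_n\subset\prod_k\mc{V}_n$ is the full subcategory of sequences
with tame dimensions.

\begin{thm}\label{categories}
If $n$ is even, then $\pi_0|\mc{AFT}_n|\cong\cO$ under direct sum. If $n$ is
odd, then $|\mc{AFT}_n|$ is connected and $\pi_1|\mc{AFT}_n|\cong\cO$. The
abelian groups $\cO$ and $\Z((q))$ are not isomorphic. Consequently, for odd
$n$ there is no homotopy equivalence $|\mc{AFT}_n|\simeq(K_{\rm Tate})_n$, and
for even $n$ there is none compatible with sums.
\end{thm}

\begin{proof}
For even $n$ there are two irreducible graded modules, and $A\oplus\epsilon A$
contains them equally often. So isomorphism classes in $\mc{W}_n$ are pairs
$(a,b)\in\cO_+^2$, and the morphisms out of $(a,b)$ lead exactly to the pairs
$(a+c,b+c)$ with $c\in\cO_+$. Thus $a-b$ identifies the set of components with
$\cO$.

For odd $n$ there is one irreducible graded module, and there are two
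irreducible ungraded modules, exchanged by $\epsilon$. Isomorphism classes of
objects are indexed by $c\in\cO_+$. A path component of a morphism space is
determined by the multiplicities $(a,b)\in\cO_+^2$ of the ungraded irreducibles
in $A$, because the automorphism groups of complex modules are connected. The
fundamental group depends only on the category of these path components. That
category is equivalent to the one with objects $c\in\cO_+$ and morphisms
$(a,b):c\to c+a+b$, composed by addition.

Take the morphisms $(0,c):0\to c$ as a maximal tree, and let $[c;a,b]$ be the
element of $\pi_1$ given by $(a,b):c\to c+a+b$. Composing with the tree gives
$[c;a,b]=[0;a,b+c]$, and in particular $[c;0,b]=1$. Factoring $(a,b+c)$ as
$(0,b+c)\circ(a,0)$ then gives $[c;a,b]=[0;a,0]$. So $\pi_1$ is generated by
the elements $[0;a,0]$, which are additive in $a$. This gives a surjection
$\cO\to\pi_1$. The functor $(a,b)\mapsto a$ provides a left inverse.

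It remains to show that there is no injective homomorphism
$\iota:\Z^{\bb{N}}\to\cO$, since $\Z((q))$ contains $\Z[[q]]\cong\Z^{\bb{N}}$.
By Specker's theorem, each homomorphism $\Z^{\bb{N}}\to\Z$ is a finite linear
combination of the coordinates.~\cite{Spe}
This applies to each coefficient of $\iota$. Let $f_i\ne0$ be the image of the
$i$-th basis vector, and choose an exponent $k_i$ that occurs in $f_i$. Each
exponent occurs in only finitely many $f_i$. After passing to a subset of the
coordinates, we may assume that $k_i$ does not occur in $f_j$ for $j>i$. In
particular the $k_i$ are distinct. The coefficient of $q^{k_i}$ in
$\iota(c_1,c_2,\dots)$ is now the same as in $\sum_{j\le i}c_jf_j$. Choose the
$c_i$ inductively so that it has absolute value at least $2^{|k_i|}$. The
resulting series is not in $\cO$, which is a contradiction.
\end{proof}

\appendix
\titleformat{\section}[block]{\large\sffamily\filcenter\bfseries}
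  {Appendix:}{.5em}{}

\section{Proof of Lemma \ref{calculus}}

We may complexify. Fix $r$, put $m=2r+2$, and let $F(\sigma,z)$ be a $C^m$
function on $[0,1]\times\bb{R}$. We show that, for $T$ as in part (a),
\[
\|F(\sigma,T)\|_r\le C(1+\|T\|_r)^r\quad\text{on }[0,1]\times X .\tag{$*$}
\]

Duhamel's formula reads
\[
e^{ijT}-e^{ijT'}=ij\int_0^1e^{ijuT}(T-T')e^{ij(1-u)T'}\,du .
\]
It shows that $T\mapsto e^{ijT}$ is $|j|$-Lipschitz on self-adjoint operators.
By iteration, the $p$-th derivative of this map has norm at most $|j|^p$. The
chain rule then gives
\[
\|e^{ijT}\|_r\le C(1+|j|)^r(1+\|T\|_r)^r .
\]
For $\Lambda_\omega$ only the Lipschitz bound is used. In that case $X$ may be
any compact metric space, as needed in lemma \ref{stable}.

Change $F$ outside $|z|\le2$ so that it is $2\pi$-periodic in $z$, and write
$F=\sum_jf_j(\sigma)e^{ijz}$. Integration by parts gives
$\|f_j\|_{C^r}\le C(1+|j|)^{r-m}$. For $\Lambda_\omega$, this also bounds
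$\|f_j\|_1$, because $\omega$ is concave. Hence $\sum_jf_j(\sigma)e^{ijT}$
converges absolutely in the norm $\|\cdot\|_r$. This proves $(*)$, together
with the corresponding regularity. Part (a) is the case in which $F$ is smooth
and independent of $\sigma$.

For part (b), choose $\eta>0$ with $m\eta<c$. Put
$F(\sigma,z)=a(\sigma,-\eta^{-1}\log z)$ for $0<z\le1$, and $F(\sigma,z)=0$ for
$z\le0$. The derivatives of $F$ of order at most $m$ are $O(z^{c/\eta-m})$ as
$z\to0^+$. So $F$ is $C^m$, and we extend it to a $C^m$ function for $z>1$.
Since $a(\sigma,P)=F(\sigma,e^{-\eta P})$, the claim follows from $(*)$. If
$\cR=C^\infty$, apply this for each $r$.
\qed

\end{document}
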